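\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{construction}{\bf Construction}
\numberwithin{equation}{section}

\newcommand{\spn}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title{\bf\Large Truncated Frankl families and a phase transition\\ for $t$-intersecting families of $k$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
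We study the largest families of partitions of an $n$-set into $k$ blocks in which any two members have $t$ common blocks. We consider the range $2n<3k-t$, where fixing $t$ singletons is never optimal and where even the direct analogue of the Ahlswede--Khachatrian theorem fails. We determine the exact maximum throughout this range, with the exception of $O(\log^3(d+1))$ pairs $(k,t)$ for each value of $d=n-k$. It is attained by a Frankl family truncated according to the number of singletons. For fixed $t$ the answer has a phase transition at $n/k=\ln4$, below which a Katona type family is optimal. The proof reduces the problem to a weighted one for sets, and solves that problem for weights that need not be monotone.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$. A family of sets is \emph{$t$-intersecting} if any two of its members, not necessarily distinct, have at least $t$ common elements. Throughout, $n\geq t\geq1$.

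The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that, for large $n$, the best way to obtain a $t$-intersecting family of $k$-subsets of $[n]$ is to fix $t$ elements. For smaller $n$ one has to consider the \emph{Frankl families}
\[
\cB_r:=\{A\subseteq[n]:|A\cap[t+2r]|\geq t+r\},\qquad 0\leq r\leq r_0:=\lfloor(n-t)/2\rfloor .
\]
Katona \cite{Katona} proved that $\cB_{r_0}$ is a largest $t$-intersecting family when all sizes are allowed. Ahlswede and Khachatrian \cite{AK} proved Frankl's conjecture \cite{Frankl78} that, for each fixed size, some $\cB_r$ is optimal.

Both are instances of the problem in which each set has a weight depending on its size. Bey and Engel \cite{BE} studied this problem by the methods of Ahlswede and Khachatrian. Frankl families are optimal for product measures \cite{AK98,Filmus}. They are also optimal among sets of size at most $k<(n+t)/2$, as conjectured in \cite{ABEK} and recently proved by Gu and Wu \cite{GW}. General weights require more families.

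\begin{construction}\label{conb}
For integers $0\leq r\leq r_0$ and $t\leq i\leq(n+t)/2$, define the \emph{truncated Frankl family}
\[
\cB(r,i):=\{A\in\cB_r:|A|\geq i\}\cup\{A\subseteq[n]:|A|\geq n+t-i\}.
\]
It is $t$-intersecting, and $\cB(r,t)=\cB_r$.
\end{construction}

For $t=1$ and $r=0$ these families are due to P.~L.~Erd\H{o}s, Frankl and Katona \cite{EFK}. Their description of the profile polytope shows that, for $t=1$ and any non-negative weights depending only on size, some $\cB(0,i)$ has maximum weight.

We now turn to partitions. A \emph{partition} is a collection of disjoint non-empty sets, called \emph{blocks}. Let $\spn{[n]}{k}$ be the set of partitions with $k$ blocks and union $[n]$. Thus a subfamily of $\spn{[n]}{k}$ is $t$-intersecting when any two members have $t$ common blocks. P.~L.~Erd\H{o}s and Sz\'ekely \cite{ES} showed that fixing $t$ singletons is optimal for $n$ large in terms of $k$. Kupavskii \cite{Kup} proved this for $n\geq\max\{2k\log_2n,48\}$. Wen and Lv \cite{WL} proved it for
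\[
n\geq t+1+(k-t+1)\log_2\big((t+1)(k-t+1)\big),
\]
and obtained a Hilton--Milner type theorem for $n$ at least twice this bound. See \cite{WL2} for a further improvement of the Erd\H{o}s--Ko--Rado range, and \cite{KR,Blinovsky} for partitions with any number of blocks.

These results on $\spn{[n]}{k}$ all concern parameters for which a trivial family is optimal. This paper deals with the opposite end of the problem. Put $d:=n-k\geq1$, and let $\sigma(P)$ be the set of elements forming singleton blocks of $P$. Every $P\in\spn{[n]}{k}$ has $|\sigma(P)|\geq n-2d$, and a partition $Q$ with only one non-singleton block has $|\sigma(Q)|=n-d-1$. Hence, for such $P$ and $Q$,
\begin{equation}\label{equniv}
|\sigma(P)\cap\sigma(Q)|\geq n-3d-1\geq t\qquad\text{whenever }2n<3k-t.
\end{equation}
In this range every largest $t$-intersecting family contains all such $Q$, and is therefore non-trivial. So the Erd\H{o}s--Ko--Rado and Hilton--Milner questions coincide here.

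\begin{construction}\label{cona}
For $r,i$ as in Construction \ref{conb}, define
\[
\cA(r,i):=\left\{P\in\spn{[n]}{k}:\sigma(P)\in\cB(r,i)\right\}.
\]
Let $W(u)$ be the number of partitions of a $u$-set into $u-d$ blocks of size at least two. Exactly $W(n-|A|)$ members $P$ of $\spn{[n]}{k}$ have $\sigma(P)=A$, so $|\cA(r,i)|=\sum_{A\in\cB(r,i)}W(n-|A|)$.
\end{construction}

Our main result is the following.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. Let $n>k$ and $2n<3k-t$, put $d=n-k$ and $\delta=(n-t)-(k-t)\ln4$, and let $\cF\subseteq\spn{[n]}{k}$ be $t$-intersecting.
\begin{itemize}
\item[\rm(i)] Unless both $2\leq t\leq C\ln^2(d+1)$ and $|\delta|\leq C\ln(d+1)$, we have
\[
|\cF|\leq\max_{r,i}|\cA(r,i)|.
\]
\item[\rm(ii)] If $\delta<-C\ln(d+1)$, then $|\cF|\leq|\cA(r_0,t)|$.
\end{itemize}
\end{theorem}

Both bounds are attained, and no parameter is assumed to be large in terms of the others. The truncation cannot be dispensed with. We show in Remark \ref{rmk} that if $t$ is fixed and $n/k$ tends to a limit in $(\ln4,3/2)$, then eventually \emph{none} of the Frankl type families $\cA(r,t)$ is optimal. In particular, the constant $\ln4$ in (ii) is best possible.

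The main difficulty is that the weights $W$ are not monotone. Sets of size $a$ compete with sets of size $n+t-1-a$. The smaller sets may be the heavier ones when $a$ is near $(n+t)/2$, and the lighter ones further away. To state our results on such weights, put
\[
N:=n-t+1,\qquad E:=\{e:0<e<N,\ e\equiv N\ (\mathrm{mod}\ 2)\},\qquad T(L,e):=\binom{L}{(L+e)/2}.
\]
The \emph{depth} of $A\subseteq[n]$ is $e(A):=n+t-1-2|A|$. All depths below are congruent to $N$ modulo $2$. Given a non-negative function $v$, the \emph{weight} of a family $\cG$ is $\sum_{A\in\cG}v(e(A))$. Set $\kappa(e):=v(e)-v(-e)$.

\begin{theorem}\label{thm2}
Let $m\in E$. Suppose that $v$ is positive and $v(e)/v(-e)$ is strictly increasing for $-m\leq e\leq m$, and that
\begin{equation}\label{eqtail}
N\sum_{e\in E,\;e>m}v(e)T(N,e)\leq\sum_{e\in E,\;e\leq m}e\,\kappa(e)T(N,e).
\end{equation}
Then some $\cB(r,i)$ has maximum weight among all $t$-intersecting families of subsets of $[n]$.
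\end{theorem}

No regularity is required of $v$ outside $[-m,m]$, and its values at depths below $-m$ are arbitrary. The next result covers the other side of the transition.

\begin{theorem}\label{thm3}
Suppose that, for every $j\in E$ and every $L\in[N]$ with $L\equiv N\pmod 2$,
\begin{equation}\label{eqkat}
\sum_{e\in E,\;e\leq j}T(L,e)\left(\frac{e\,\kappa(e)}{L}-\frac{(t-1)v(-e)}{N}\right)\leq0 .
\end{equation}
Then $\cB_{r_0}$ has maximum weight among all $t$-intersecting families of subsets of $[n]$.
\end{theorem}

We expect that some $\cB(r,i)$ is optimal for every non-negative $v$. This would remove the exceptional parameters from Theorem \ref{thm1}, but we have not been able to prove it. We do not treat the range $2n\geq3k-t$, and we do not classify the cases of equality.

Section \ref{sec2} reduces the problem for partitions to the weighted problem. Section \ref{sec3} contains the proofs of the three theorems. The estimates on $W$ that they require are postponed to Section \ref{sec4}.

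\section{Reduction to singletons}\label{sec2}

For partitions with any number of blocks, the splitting operation of Ku and Renshaw \cite{KR} moves all intersections into singletons. That operation changes the number of blocks, so we compress $t$-covers instead. As in \cite{WL}, a \emph{$t$-cover} of a family of partitions is a partition having at least $t$ blocks in common with each member.

For $x\in[n]$, an \emph{$x$-system} is a $t$-intersecting family $\cX$ of partitions of subsets of $[n]$, each with at most $k$ blocks and none contained in another, such that
\begin{itemize}
\item[(S1)] in each member, every block of size at least two is a subset of $[x]$;
\item[(S2)] each member with $k$ blocks covers $[x]$.
\end{itemize}
Members with $k$ blocks are called \emph{full}. Let $\langle\cX\rangle$ be the set of $P\in\spn{[n]}{k}$ that contain a non-full member of $\cX$. Let $\|\cX\|$ be $|\langle\cX\rangle|$ plus the number of full members.

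For a full member $V$, let $V^+\in\spn{[n]}{k}$ be obtained by adding all uncovered elements to the block containing $x$. Then
\begin{equation}\label{eqplus}
V\mapsto V^+\text{ is injective, and }V^+\notin\langle\cX\rangle .
\end{equation}
Indeed, $V$ is recovered by deleting the elements larger than $x$ from the block containing $x$. Also, by (S1) and (S2), any member of $\cX$ contained in $V^+$ is contained in $V$, and so equals $V$.

\begin{lemma}\label{lemstep}
If $x\geq2$ and $\cX$ is a non-empty $x$-system, then there is an $(x-1)$-system $\cX'$ with $\|\cX'\|\geq\|\cX\|$.
\end{lemma}
\begin{proof}
Call a $t$-cover $Y$ of $\cX$ \emph{eligible} if it has fewer than $k$ blocks, satisfies (S1), and does not cover $x$. Suppose that an eligible $Y$ contains no member of $\cX$. Add $Y$ to $\cX$ and delete the members properly containing it. The result is an $x$-system. Nothing leaves $\langle\cX\rangle$, and $V^+$ enters it for each deleted full member $V$. By (\ref{eqplus}), $\|\cX\|$ does not decrease. The set of partitions containing a member grows strictly, so this process ends. We may therefore assume that every eligible $t$-cover contains a member of $\cX$.

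\medskip\noindent{\bf Claim.} Let $Q$ be a partition with $k$ blocks, and let $x\in B\in X_1\subseteq Q$ with $X_1\in\cX$. Let $X_2\in\cX$ with $B\notin X_2$. Suppose that every block of $X_2$ avoiding $x$ belongs to $Q$ or equals $B\setminus\{x\}$. Then $Q\setminus\{B\}$ contains a member of $\cX$.

\medskip
To see this, put $Y=(X_1\cup X_2)\cap(Q\setminus\{B\})$ and let $Z\in\cX$. If $B\notin Z$, then $Z\cap X_1\subseteq Y$. If $B\in Z$, then $Z$ contains neither $B\setminus\{x\}$ nor a second block through $x$, so $Z\cap X_2\subseteq Y$. Hence $Y$ is an eligible $t$-cover, and the claim follows.

For $X\in\cX$, obtain $X'$ by deleting $x$ from its block if $x$ lies in a block of size at least two, and put $X'=X$ otherwise. Common blocks remain common. So the minimal partitions among the $X'$ form an $(x-1)$-system $\cX'$.

Let $V$ be full, with $x\in B\in V$, and suppose that $X'\subseteq V'$ for some $X\in\cX\setminus\{V\}$. If $B\in X$, then $X\subseteq V$. If $B\notin X$, the claim with $Q=X_1=V$ and $X_2=X$ gives a member properly contained in $V$. Both are impossible. Thus the partitions $V'$ are distinct full members of $\cX'$.

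It remains to inject $\langle\cX\rangle$ into $\langle\cX'\rangle$. If $P\in\langle\cX\rangle$ contains a non-full member $X$ with $X'=X$, map $P$ to itself. Otherwise choose a non-full member $X_1\subseteq P$. Then $x\in B\in X_1$ for some $B$ with $|B|\geq2$. Map $P$ to the partition obtained by moving $x$ from $B$ into a block of $P\setminus X_1$. This partition contains $X_1'$, and so lies in $\langle\cX'\rangle$.

Suppose that a partition $P$ of the second kind has the same image as some $P_2\neq P$. Then $P_2$ arises from $P$ by moving $x$ into another block. Apply the claim with $Q=P$ and a member $X_2\subseteq P_2$. It gives a member $X\subseteq P\setminus\{B\}$. This member is non-full and satisfies $X'=X$, a contradiction.
\end{proof}

\begin{proposition}\label{propred}
Let $n>k$ and $2n<3k-t$. The maximum size of a $t$-intersecting family in $\spn{[n]}{k}$ equals the maximum weight of a $t$-intersecting family of subsets of $[n]$ with respect to
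\begin{equation}\label{eqv}
v(e):=W\big((N+e)/2\big).
\end{equation}
\end{proposition}
\begin{proof}
Since $n-|A|=(N+e(A))/2$, the weight of a family $\cG$ is the number of $P\in\spn{[n]}{k}$ with $\sigma(P)\in\cG$. This gives one inequality.

Conversely, a non-empty $t$-intersecting family $\cF\subseteq\spn{[n]}{k}$ is an $n$-system with $\|\cF\|=|\cF|$. Lemma \ref{lemstep} yields a $1$-system $\cX$ with $\|\cX\|\geq|\cF|$, and by (S1) its members consist of singletons. By (\ref{eqplus}), the family $\cF'=\langle\cX\rangle\cup\{V^+:V\text{ full}\}$ has size $\|\cX\|$. Any two members of $\langle\cX\rangle$ share $t$ singletons, and each $V^+$ has only one non-singleton block. By (\ref{equniv}), the family $\{\sigma(P):P\in\cF'\}$ is $t$-intersecting. Its weight is at least $|\cF'|$.
\end{proof}

\section{Weighted $t$-intersecting families}\label{sec3}

Following Frankl \cite{Frankl78,Frankl87}, we identify $A\subseteq[n]$ with the walk
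\[
h_A(\ell):=2|A\cap[\ell]|-\ell-t+1,\qquad 0\leq\ell\leq n.
\]
It has steps $\pm1$, starts at $1-t$ and ends at $-e(A)$. A \emph{zero} is a time at which the walk has height $0$. Every zero has the form $n-L$ with $0\leq L\leq N$ and $L\equiv N\pmod2$. There are $T(L,e)$ walks of length $L$ from $0$ to $-e$. For $e,L>0$, exactly $(e/L)T(L,e)$ of them stay negative after the start, by the ballot theorem. We call these \emph{negative tails}. Put
\[
J(A):=\{r:h_A(t+2r)>0\}=\{r:A\in\cB_r\},
\]
and use the first formula also for other walks and for initial parts of walks. Note that $h_A(t+2r)$ is odd. We call $A$ \emph{low} if $e(A)\geq0$.

Two sets $A,B$ are \emph{linked at $\ell$} if $h_A(\ell)+h_B(\ell)\geq2$, that is, $|A\cap[\ell]|+|B\cap[\ell]|\geq\ell+t$. They are \emph{linked} if this holds for some $\ell$, and then $|A\cap B|\geq t$. A family is \emph{linked} if any two members, possibly equal, are linked. The sum $h_A+h_B$ is always even. The first lemma is essentially due to Frankl \cite{Frankl87}.

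\begin{lemma}\label{lemlink}
Some $t$-intersecting family of maximum weight is linked.
\end{lemma}
\begin{proof}
Shifting \cite{EKR} preserves the $t$-intersection property and the number of members of each size. So we may take an optimal family that is closed under replacing an element of a member by a smaller element outside that member. Suppose that it has an unlinked pair $A,B$, and choose one with $|A\cap B|$ minimum. Let $j=\max(A\cap B)$. As $A,B$ are not linked at $j$, the set $[j]\setminus(A\cup B)$ has a largest element $i$. The sum $h_A+h_B$ is non-decreasing on $[i,j]$ and increases at the last step, so it is at most $-2$ on $[i,j-1]$. Hence $(A\setminus\{j\})\cup\{i\}$ and $B$ form an unlinked pair with a smaller intersection, a contradiction.
\end{proof}

From now on, $\cG$ is a linked family of maximum weight which, subject to this, maximizes
\[
\psi(\cG):=\sum_{A\in\cG}\Big(1+\sum_{a\in A}a\Big).
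\]
In particular, $\cG$ is a maximal linked family. Write $\cG_e$ for the set of its members of depth $e$. A set $A$ has a \emph{peak} at $\ell\in[n-1]$ if $\ell\in A$ and $\ell+1\notin A$. The next two lemmas use two-sided exchanges of the kind found in the generating set and pushing--pulling methods of Ahlswede and Khachatrian \cite{AK,AK99}.

\begin{lemma}\label{lemstruct}
The following hold.
\begin{itemize}
\item[\rm(i)] For each $A\in\cG$ there is $A'\in\cG$ with $e(A')=e(A)$ and $J(A')=J(A)$, all of whose peaks have height $1$.
\item[\rm(ii)] If $A,B\in\cG$ and $e(A)+e(B)\geq0$, then $J(A)\cap J(B)\neq\emptyset$.
\item[\rm(iii)] If $A\in\cG$, $J(B)\supseteq J(A)$ and $e(B)\leq e(A)$, then $B\in\cG$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix $\ell$. If $A$ has a peak at $\ell$, put $A^\ell=(A\setminus\{\ell\})\cup\{\ell+1\}$. This lowers the walk by $2$ at time $\ell$ only. Let $\cC_a$ be the set of $A\in\cG$ that have a peak of height $a$ at $\ell$ and satisfy $A^\ell\notin\cG$. For $a\neq1$ we claim that
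\[
\cG^{(a)}:=(\cG\setminus\cC_{2-a})\cup\{A^\ell:A\in\cC_a\}
\]
is linked.

Suppose that $A\in\cC_a$ and $B\in\cG$, and that $A^\ell,B$ are not linked. Then $A,B$ are linked only at $\ell$, and $h_B(\ell)=2-a$. Since $h_A+h_B\leq0$ at the times $\ell\pm1$, the set $B$ has a peak at $\ell$. Moreover $B^\ell$ is not linked with $A$, so $B\in\cC_{2-a}$. Next, two members of $\cC_a$ cannot be linked only at $\ell$, as this would give $2a\geq2$ and $2a-2\leq0$. So they remain linked after both are lowered. This proves the claim.

The weights of $\cG^{(a)}$ and $\cG^{(2-a)}$ add up to twice that of $\cG$, so both families have maximum weight. On the other hand,
\[
\psi(\cG^{(a)})+\psi(\cG^{(2-a)})=2\psi(\cG)+|\cC_a|+|\cC_{2-a}|.
\]
Hence $\cC_a=\emptyset$. Thus $\cG$ is closed under lowering a peak of height other than $1$. This operation preserves $e$ and $J$ and increases the sum of the elements, so repeating it proves (i).

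(ii) We may assume that all peaks of $A$ and $B$ have height $1$. Let them be linked at $\ell$. If $h_A(\ell)\geq2$, then $A$ has no down-step after time $\ell$, since otherwise it would have a peak of height at least $2$. Then $h_A+h_B$ is non-decreasing on $[\ell,n]$, which contradicts $e(A)+e(B)\geq0$. The same applies to $B$. So $h_A(\ell)=h_B(\ell)=1$, and $\ell=t+2r$ for some $r\in J(A)\cap J(B)$.

(iii) Let $D\in\cG\cup\{B\}$. If $e(B)+e(D)<0$, then $B,D$ are linked at $n$. Otherwise $J(B)\cap J(D)\neq\emptyset$, by (ii) applied to $A,D$, or to $A,A$ when $D=B$. So $\cG\cup\{B\}$ is linked, and maximality gives $B\in\cG$.
\end{proof}

\begin{lemma}\label{lempool}
Assume the hypotheses of Theorem \ref{thm2}. If $n\in A\in\cG$ and $0\leq e(A)\leq m-2$, then $A\setminus\{n\}\in\cG$.
\end{lemma}
\begin{proof}
Let $\cD_j=\{A\in\cG_j:n\in A,\ A\setminus\{n\}\notin\cG\}$. Suppose that $A\in\cD_j$ and $B\in\cG$, and that $A\setminus\{n\}$ and $B$ are not linked. Then $A,B$ are linked only at $n$. This forces $n\in B$ and $e(B)=-2-j$, and $B\setminus\{n\}$ is not linked with $A$. So $B\in\cD_{-2-j}$. For $j\neq-1$, two members of $\cD_j$ are linked before time $n$. Therefore
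\[
(\cG\setminus\cD_{-2-j})\cup\{A\setminus\{n\}:A\in\cD_j\}
\]
is linked whenever $j\neq-1$. Let $0\leq e\leq m-2$. Taking $j=e$ and $j=-2-e$, we obtain
\[
v(e+2)|\cD_e|\leq v(-e-2)|\cD_{-2-e}|\qquad\text{and}\qquad v(-e)|\cD_{-2-e}|\leq v(e)|\cD_e|.
\]
If $\cD_e\neq\emptyset$, these give $v(e+2)/v(-e-2)\leq v(e)/v(-e)$, contrary to the hypothesis.
\end{proof}

We also need a standard monotonicity property. Fix $r$. For $p\equiv t-1\pmod 2$, let $\cW(p,q)$ be the set of walks of length $n$ from $p$ to $q$ that are positive at time $t+2r$.

\begin{lemma}\label{lemmono}
Let $p\leq p'$ and $q\leq q'$, with $\cW(p,q)$ and $\cW(p',q')$ non-empty. If a property of walks is preserved by raising a walk pointwise, then its proportion in $\cW(p',q')$ is at least its proportion in $\cW(p,q)$.
\end{lemma}
\begin{proof}
The walks of length $n$ starting in $\{p,p+2,\ldots,p'\}$ form a finite distributive lattice under pointwise maximum and minimum. Daykin's inequality \cite{Daykin} states that $|U||U'|\leq|U\vee U'||U\wedge U'|$ for any subsets $U,U'$ of such a lattice. Let $U$ be the set of walks in $\cW(p,q)$ with the property, and let $U'=\cW(p',q')$. Then $U\wedge U'\subseteq\cW(p,q)$, while every walk in $U\vee U'$ lies in $\cW(p',q')$ and has the property.
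\end{proof}

We use two reflections. Let $A$ be a low set with a zero.
\begin{itemize}
\item Let $A^*$ be obtained by reflecting the walk between its first and last zeros. Let $I(A)$ be the set of $r$ for which $t+2r$ lies between these zeros. Then $e(A^*)=e(A)$, and $I(A)$ is the disjoint union of $J(A)$ and $J(A^*)$.
\item Let $A^\circ$ be obtained by reflecting the whole walk after its first zero. Then $e(A^\circ)=-e(A)$ and $J(A^\circ)\cap J(A)=\emptyset$.
\end{itemize}
By Lemma \ref{lemstruct} (ii), every low $A\in\cG$ has $J(A)\neq\emptyset$. So it has a zero, and
\begin{equation}\label{eqrefl}
A^*\notin\cG\qquad\text{and}\qquad A^\circ\notin\cG .
\end{equation}

Finally, let $S$ be the total weight of all sets of negative depth. For $e\in E$, let $Z_e$ be the number of sets of depth $-e$ outside $\cG$. The weight of $\cG$ is at most
\begin{equation}\label{eqweight}
S+v(0)|\cG_0|+\sum_{e\in E}\Gamma_e,\qquad\text{where }\ \Gamma_e:=v(e)|\cG_e|-v(-e)Z_e .
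\end{equation}
Here and below, terms of depth $0$ are absent when $N$ is odd.

\bigskip\noindent{\bf Proof of Theorem \ref{thm2}.}
If $\cG$ has no low member, then $\cG\subseteq\cB(0,\lfloor(n+t)/2\rfloor)$ and we are done. Otherwise put
\[
r:=\min\{\max J(A):A\in\cG\text{ is low}\}.
\]
By Lemma \ref{lemstruct} (ii), every low $A\in\cG$ satisfies $\min J(A)\leq r\leq\max J(A)$, and so $r\in I(A)$.

For $e\geq0$, let $b_e$ be the number of sets of depth $e$ in $\cB_r$. Each pair $\{A,A^*\}$ with $r\in I(A)$ has exactly one member in $\cB_r$, so there are $b_e$ such pairs of depth $e$. By (\ref{eqrefl}), $b_e-|\cG_e|$ is the number of these pairs that are disjoint from $\cG$. In particular $|\cG_0|\leq b_0$.

For $e\in E$, let $z_e$ be the number of sets of depth $-e$ outside $\cB_r$, and put $\gamma_e=v(e)b_e-v(-e)z_e$. Each of $b_e,z_e$ is positive exactly when $e\leq N-2-2r$. The weight of $\cB(r,i)$ is
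\begin{equation}\label{eqwb}
S+v(0)b_0+\sum_{e\in E,\;e\leq n+t-1-2i}\gamma_e .
\end{equation}
As $i$ varies, the range of summation runs through all initial segments of $E$, including the empty one.

We now measure how far $\cG$ is from $\cB_r$. The \emph{head} of a low set $A$ with $r\in I(A)$ is its walk up to the first zero after time $t+2r$. Reflecting a head after its first zero gives another head. So heads come in pairs $H^+,H^-$, where $H^+$ is the one that is positive at time $t+2r$. Call the pair \emph{closed} if some low $A\in\cG$ has $J(A)\subseteq J(H^+)$, and \emph{open} otherwise. For $L\geq1$, let $o_L$ be the number of open pairs ending at time $n-L$. The next two claims show that each open pair causes a definite loss at small depths, and permits only a limited gain at large depths.

\medskip\noindent{\bf Claim 1.} If $e\in E$ and $e\leq m$, then $\Gamma_e\leq\gamma_e-\kappa(e)\sum_Lo_L\,(e/L)\,T(L,e)$.

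\medskip
Among the low members of $\cG$ with $J\subseteq[0,r]$, choose $A_0$ of largest depth. By Lemma \ref{lemstruct} (i), we may assume that all its peaks have height $1$. If $n\in A_0$, then $e(A_0)\geq m$ by Lemma \ref{lempool}. If $n\notin A_0$, then $A_0$ has a peak at $\max A_0$, so $\max A_0=t+2r$ and $e(A_0)=N-2-2r$. In either case, $e(A_0)\geq e$ whenever $z_e>0$.

The map $A\mapsto A^\circ$ shows that exactly $b_e$ of the $z_e$ sets of depth $-e$ outside $\cB_r$ have a zero before time $t+2r$. Each of the other $z_e-b_e$ sets has $J\cap J(A_0)=\emptyset$, and so lies outside $\cG$ by Lemma \ref{lemstruct} (ii). The sets $A^\circ$ with $A\in\cG_e$ also lie outside $\cG$, and they do have a zero before time $t+2r$. Hence $Z_e\geq|\cG_e|+z_e-b_e$, which gives
\[
\Gamma_e\leq\gamma_e-\kappa(e)(b_e-|\cG_e|).
\]

Now take an open pair, and append the same negative tail ending at $-e$ to both heads. This produces a pair $\{A,A^*\}$ with $r\in I(A)$. The member beginning with $H^+$ is not in $\cG$, because the pair is open. The other member is not in $\cG$, because $J(H^-)\subseteq[0,r-1]$. Thus $b_e-|\cG_e|\geq\sum_Lo_L(e/L)T(L,e)$. The monotonicity of $v(e)/v(-e)$ gives $\kappa(e)>0$, and the claim follows.

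\medskip\noindent{\bf Claim 2.} There are numbers $\theta_e\in[0,1]$, non-increasing in $e$, such that for all $e\in E$ with $e>m$,
\[
\Gamma_e\leq\theta_e\gamma_e+v(e)\sum_Lo_LT(L,e).
\]

Put $\theta_e=|\cG_e\cap\cB_r|/b_e$ if $b_e>0$, and $\theta_e=0$ otherwise. A member of $\cG_e\setminus\cB_r$ begins with some $H^-$, so its set $J$ is disjoint from $J(H^+)$. By Lemma \ref{lemstruct} (ii), this pair of heads is open. Therefore
\[
|\cG_e|\leq\theta_eb_e+\sum_Lo_LT(L,e).
\]
It remains to show that $Z_e\geq\theta_ez_e$ and $\theta_{e-2}\geq\theta_e$, and for this we may assume $b_e>0$. Call a walk \emph{good} if its set $J$ contains $J(A)$ for some $A\in\cG_e$. By Lemma \ref{lemstruct} (iii), the good walks in $\cW(1-t,-e)$ form the family $\cG_e\cap\cB_r$, and those in $\cW(1-t,2-e)$ belong to $\cG_{e-2}\cap\cB_r$. So Lemma \ref{lemmono} gives $\theta_{e-2}\geq\theta_e$. The negatives of the walks in $\cW(t-1,-e)$ are precisely the $z_e$ sets of depth $-e$ outside $\cB_r$. By Lemma \ref{lemstruct} (ii), the negative of a good one is not in $\cG$. So Lemma \ref{lemmono} also gives $Z_e\geq\theta_ez_e$, proving the claim.

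\medskip
For $0\leq e\leq L$, the ratio $T(L,e+2)/T(L,e)=(L-e)/(L+e+2)$ increases with $L$. Hence, for $L\leq N$, the ratio $T(L,e)/T(N,e)$ is non-increasing in $e\geq0$. Comparing it with its value at $e=m$, we deduce from (\ref{eqtail}) that
\[
\sum_{e\in E,\;e>m}v(e)T(L,e)\leq\sum_{e\in E,\;e\leq m}\kappa(e)\frac eL\,T(L,e).
\]
Thus, when the two claims are summed over $e$, every $o_L$ has a non-positive coefficient. By (\ref{eqweight}), the weight of $\cG$ is at most
\[
S+v(0)b_0+\sum_{e\in E,\;e\leq m}\gamma_e+\sum_{e\in E,\;e>m}\theta_e\gamma_e .
\]
Since $\theta_e$ is non-increasing, this is a convex combination of the numbers (\ref{eqwb}).\hfill$\square$

\bigskip\noindent{\bf Proof of Theorem \ref{thm3}.}
Let $e\in E$. Each $A\in\cG_e$ consists of an initial part ending at its last zero $n-L$, followed by a negative tail. Let $y_{L,e}$ be the number of initial parts of length $n-L$ that occur. By Lemma \ref{lemstruct} (iii), such a part followed by any negative tail of depth at most $e$ gives a member of $\cG$. Hence $y_{L,e}$ is non-increasing in $e$, and
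\[
|\cG_e|=\sum_Ly_{L,e}\,\frac eL\,T(L,e).
\]

Suppose that $y_{L,e}>0$. By Lemma \ref{lemstruct} (ii), no member of $\cG_e\cup\cG_{-e}$ has its first zero at time $n-L$. Let $f_L$ be the number of walks of length $n-L$ from $1-t$ whose first zero is at the end. Then there are $f_LT(L,e)$ sets of depth $-e$ with first zero $n-L$. They lie outside $\cG$, and none of them is of the form $A^\circ$ with $A\in\cG_e$.

For $t\geq2$, the ballot theorem shows that $f_L$ is a fraction $(t-1)/(n-L)$ of the number of all walks of length $n-L$ from $1-t$ to $0$. The $y_{L,e}$ initial parts are among the remaining walks, since they reach a positive height. As $n-L-(t-1)\leq N$, we get $f_L\geq(t-1)y_{L,e}/N$. This is trivial for $t=1$. Together with (\ref{eqrefl}), it gives
\[
Z_e\geq|\cG_e|+\frac{t-1}{N}\sum_Ly_{L,e}T(L,e).
\]
Consequently, by (\ref{eqkat}) and summation by parts,
\[
\sum_{e\in E}\Gamma_e\leq\sum_L\sum_{e\in E}y_{L,e}\,T(L,e)\left(\frac{e\,\kappa(e)}L-\frac{(t-1)v(-e)}N\right)\leq0 .
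\]

The family $\cB_{r_0}$ contains every set of negative depth, so for odd $N$ we are done by (\ref{eqweight}). For even $N$ we have $t+2r_0=n-1$, so each $A\in\cG_0$ has $r_0\in I(A)$. Then one of $A,A^*$ lies in $\cB_{r_0}$. By (\ref{eqrefl}), $\cB_{r_0}$ has at least $|\cG_0|$ members of depth $0$.\hfill$\square$

\bigskip\noindent{\bf Proof of Theorem \ref{thm1}.}
By Proposition \ref{propred}, it suffices to solve the weighted problem for (\ref{eqv}). Put
\begin{equation}\label{eqalpha}
\alpha:=\frac{\ln2}{\ln4-1}=1.794\ldots,\qquad \Delta:=\alpha d-\frac N2=\frac{\delta}{2(\ln4-1)}-\frac12 .
\end{equation}
The assumption $2n<3k-t$ says that $N\geq3d+2$. Note that $W(u)>0$ exactly when $d+1\leq u\leq2d$. If $N>4d$, then $v$ vanishes on $E$ and Theorem \ref{thm3} applies. So assume $N\leq4d$. Let $C_1,C_2,d_0$ be the constants of Lemma \ref{lemcheck}, and take $C$ large in terms of them.

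\medskip\noindent{\bf Case 1.} $d<d_0$.

Now $|\delta|$ is bounded, so $|\delta|\leq C\ln(d+1)$ and (ii) is vacuous. In (i), the case $t=1$ follows from the theorem of Erd\H{o}s, Frankl and Katona quoted after Construction \ref{conb}. Suppose that $t>C\ln^2(d+1)$. If $e\in E$ and $v(e)>0$, then $d+2\leq(N-e)/2\leq2d$, so $v(-e)\geq1$. Since $v$ and $N$ are bounded, every term in (\ref{eqkat}) is non-positive, and Theorem \ref{thm3} applies.

\medskip\noindent{\bf Case 2.} $d\geq d_0$.

If $\Delta\geq C_1\ln d$, use Lemma \ref{lemcheck} (i) and Theorem \ref{thm2}. If $\Delta\leq-C_1\ln d$, use Lemma \ref{lemcheck} (ii) and Theorem \ref{thm3}; this also proves part (ii). Otherwise $|\delta|\leq C\ln(d+1)$, so $t=1$ or $t>C\ln^2(d+1)$. The first case is again covered by \cite{EFK}, and the second by Lemma \ref{lemcheck} (ii) and Theorem \ref{thm3}.\hfill$\square$

\begin{remark}\label{rmk}
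Fix $t$, and let $n\to\infty$ with $n/k\to\beta\in(\ln4,3/2)$. We show that eventually no $\cA(r,t)$ is a largest $t$-intersecting family.

If $r\leq d$, take a partition whose only non-singleton block contains $[r+1]$. It is not in $\cA(r,t)$, but it can be added by (\ref{equniv}).

Suppose that $r>d$, and choose $P\in\spn{[n]}{k}$ uniformly. The distribution of $u=n-|\sigma(P)|$ is proportional to $\binom nuW(u)$. Since $n/(2d)$ tends to a limit in $(3/2,\alpha)$, Lemma \ref{lemw} gives an $\varepsilon>0$ such that the ratio of consecutive terms exceeds $1+\varepsilon$ for $d<u\leq(1/2+2\varepsilon)n$. So $|\sigma(P)|\leq(1/2-\varepsilon)n$ with probability $1-o(1)$. Given its size, $\sigma(P)$ is uniform. By Chebyshev's inequality, $P\in\cA(r,t)$ has probability $o(1)$, uniformly in $r>d$. On the other hand, $|\sigma(P)|\geq n-2d\geq n/3$ always holds, so $P\in\cA(0,t)$ has probability at least $3^{-t}-o(1)$.
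\end{remark}

\section{Some inequalities}\label{sec4}

Here we verify the hypotheses of Theorems \ref{thm2} and \ref{thm3} for the weights (\ref{eqv}). The numbers $\alpha$ and $\Delta$ are those of (\ref{eqalpha}).

\begin{lemma}\label{lemw}
The following hold.
\begin{itemize}
\item[\rm(i)] The sequence $W(d+1),\ldots,W(2d)$ is log-concave.
\item[\rm(ii)] There is a smooth function $\varphi$ on $(1,2)$, with $\varphi'<0$ and $\varphi(\alpha)=0$, such that as $d\to\infty$,
\[
\ln\frac{W(u+1)}{W(u)}=\varphi(u/d)+O(1/d)\qquad\text{uniformly for }1.1d\leq u\leq1.95d.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) This is a standard real-rootedness argument. Write $W_d$ for $W$. Considering the block of the last element gives
\[
W_d(u)=(u-d)W_{d-1}(u-1)+(u-1)W_{d-1}(u-2).
\]
So the polynomials $Q_d(z)=\sum_bW_d(d+b)z^b$ satisfy $Q_1=z$ and
\[
Q_d=z(1+z)^{1-d}\big((1+z)^dQ_{d-1}\big)'.
\]
By induction and Rolle's theorem, $Q_d$ has $d$ distinct roots in $(-1,0]$. Newton's inequalities now give (i).

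(ii) Let $f(z)=\exp(z)-1-z$, $b=u-d$ and $y=u/d$. Then $W(u)=\frac{u!}{b!}[z^u]f(z)^b$. On $(0,\infty)$, the function $\mu(\lambda)=\lambda f'(\lambda)/f(\lambda)$ has positive derivative and increases from $2$ to $\infty$. Define $\lambda=\lambda(y)$ by $\mu(\lambda)=y/(y-1)$. Then $\lambda$ is smooth and $\lambda'<0$. The saddle-point expansion for large powers \cite[Theorem VIII.8]{FS}, applied to $f(z)/z^2$, gives
\[
[z^u]f(z)^b=\frac{f(\lambda)^b}{\lambda^u\sqrt{2\pi b\,\lambda\mu'(\lambda)}}\,\big(1+O(1/d)\big)
\]
uniformly for $y$ in any compact subset of $(1,2)$. By Stirling's formula,
\[
\ln W(u)=a_d+d\,\Phi(y)+\Psi(y)+O(1/d),
\]
where $a_d$ depends only on $d$, the function $\Psi$ is smooth, and
\[
\Phi(y)=y\ln y-(y-1)\ln(y-1)+(y-1)\ln f(\lambda)-y\ln\lambda .
\]
The partial derivative of the right-hand side in $\lambda$ vanishes, so
\[
\varphi(y):=\Phi'(y)=\ln\frac{y\,f(\lambda)}{(y-1)\lambda}=\ln f'(\lambda)=\ln(\exp(\lambda)-1).
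\]
Hence $\varphi'<0$, and $\varphi$ vanishes when $\lambda=\ln2$, that is, at $y=\alpha$. Subtracting the expansions for $u+1$ and $u$ completes the proof.
\end{proof}

\begin{lemma}\label{lemcheck}
There are constants $C_1,C_2,d_0$ such that the following hold for $d\geq d_0$ and $3d+2\leq N\leq4d$.
\begin{itemize}
\item[\rm(i)] If $\Delta\geq C_1\ln d$, then the hypotheses of Theorem \ref{thm2} hold for some $m$.
\item[\rm(ii)] If $\Delta\leq-C_1\ln d$, or if $|\Delta|<C_1\ln d$ and $t\geq C_2\ln^2d$, then the hypothesis of Theorem \ref{thm3} holds.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $c_1,c_2>0$ with $-c_2\leq\varphi'\leq-c_1$ and $|\varphi''|\leq c_2$ on the real interval from $1.1$ to $1.95$. We choose $C_1$, $C_2$ and $d_0$ sufficiently large, in this order. Let $q(e)=\ln(v(e)/v(-e))$, which is an odd function. By Lemma \ref{lemw},
\begin{equation}\label{eqq}
q(e+2)-q(e)=\varphi\Big(\frac{N+e}{2d}\Big)+\varphi\Big(\frac{N-e}{2d}\Big)+O(1/d)
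\end{equation}
whenever both arguments lie between $1.15$ and $1.94$.

(i) Put $K=\sqrt{10\,d\ln d/c_1}$, and let $m$ be the largest element of $E$ with $(N+m)/2\leq\alpha d+K$. Since $3-\alpha>1.2$, the estimate (\ref{eqq}) applies for $-1\leq e\leq m$. Write $(N+e)/2=\alpha d+j$, so that $(N-e)/2=\alpha d-j-2\Delta$. If $j\leq0$, the first term of (\ref{eqq}) is non-negative and the second is at least $c_1(\Delta-1)/d$. If $0<j\leq K$, their sum is at least
\[
\varphi(\alpha+j/d)+\varphi(\alpha-j/d)+\frac{2c_1\Delta}d\geq\frac{2c_1\Delta}d-\frac{c_2K^2}{d^2}.
\]
In both cases $q(e+2)-q(e)\geq2/d$. So $q$ is strictly increasing on $[-m,m]$, and $\kappa(e)\geq v(e)/(2d)$ for $0<e\leq m$.

Let $e_1=2\lceil\alpha d\rceil-N$. Then $e_1\in E$ and $e_1\leq m$. Summing the estimate in Lemma \ref{lemw} (ii) and using log-concavity, we find for every $e>m$ that
\[
v(e)\leq v(e_1)\exp\big(-c_1K^2/(2d)+O(1)\big)\leq d^{-4}v(e_1).
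\]
Also $T(N,e)\leq T(N,e_1)$. So the left side of (\ref{eqtail}) is at most $16d^{-2}v(e_1)T(N,e_1)$, which is smaller than the term $e=e_1$ on the right.

(ii) Fix $L$, and put
\[
R(e):=\frac{e\,\kappa(e)}L-\frac{(t-1)v(-e)}N,\qquad K_L:=5\sqrt{L\ln d}\leq10\sqrt{d\ln d}.
\]
We first show that
\begin{equation}\label{eqR}
R(e)\leq-\frac{v(e)}{Nd}\qquad\text{for all }e\in E\text{ with }e\leq K_L .
\end{equation}

\noindent{\bf Case 1.} $\Delta\leq-C_1\ln d$.

If $N/2\leq1.9d$, then (\ref{eqq}) and Taylor's formula give, for $-1\leq e\leq K_L$,
\[
q(e+2)-q(e)\leq\frac{2c_1\Delta+25c_2\ln d+O(1)}d\leq-\frac2d .
\]
If $N/2>1.9d$, we use instead that $W(u+1)\leq\exp(-1/d)W(u)$ for all $u\geq1.85d$, which follows from Lemma \ref{lemw}. Either way, $v(-e)\geq(1+1/d)v(e)$ for $0<e\leq K_L$, and (\ref{eqR}) follows.

\medskip\noindent{\bf Case 2.} $|\Delta|<C_1\ln d$ and $t\geq C_2\ln^2d$.

For $-1\leq e\leq K_L$, the right side of (\ref{eqq}) is now $O(\ln d/d)$, with a constant independent of $C_2$. So for $0<e\leq K_L$ we have $q(e)=O(e\ln d/d)=o(1)$, and
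\[
\frac{e\,\kappa(e)}L=O\Big(\frac{e^2\ln d}{Ld}\Big)v(-e)=O\Big(\frac{\ln^2d}d\Big)v(-e).
\]
Since $N\leq4d$ and $C_2$ is large, $R(e)\leq-v(-e)/d$. This implies (\ref{eqR}).

\medskip
It remains to bound the terms with $e>K_L$. Let $e_0\in\{1,2\}$ be the least element of $E$. By Lemma \ref{lemw}, $W(u)=(1+o(1))\max W$ for $|u-\alpha d|\leq C_1\ln d+1$, and $W$ is non-increasing to the right of this interval. Since $\Delta<C_1\ln d$, we get $v(e)\leq2v(e_0)$ for all $e\in E$. If $T(L,e)\neq0$, then $e\leq L$, so $R(e)\leq v(e)\leq2v(e_0)$. Moreover, $T(L,e_0)\geq2^L/(2L+2)$, so for $e>K_L$ the Chernoff bound gives
\[
T(L,e)\leq2^L\exp\big(-e^2/(2L)\big)\leq d^{-10}T(L,e_0).
\]
Together with (\ref{eqR}), this shows that the left side of (\ref{eqkat}) is at most
\[
v(e_0)T(L,e_0)\Big(-\frac1{Nd}+\frac{2N}{d^{10}}\Big)\leq0.\qedhere
\]
\end{proof}

\end{document}
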